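\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}

\title{Amplified graph C*-algebras: reconstruction via Hasse diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a countable amplified graph. We give a short proof of the theorem of Eilers, Ruiz and
Sims that the ordered equivariant $K_0$-group of $C^*(E)$ and the ordered graded $K_0$-group of
$L_\KK(E)$ each determine $E$. The irreducible positive elements of either group give a poset
whose Hasse diagram, taken modulo the shift and amplified, is $E$.
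\end{abstract}

\maketitle

\section{Introduction}

Our aim in this note is to simplify the proof that an amplified graph can be read off from the
$K$-theory of its algebras. Here a directed graph is \emph{amplified} if each of its edges has
infinitely many others parallel to it.

The $C^*$-algebras of amplified graphs with finitely many vertices were classified by Eilers, Ruiz
and S{\o}rensen \cite{ERSo}: the algebra retains exactly the amplified transitive closure of the
graph. Eilers, Ruiz and Sims \cite{ERS} then found that nothing is lost once the gauge action, or
the grading of the Leavitt path algebra, is taken into account. Their result verifies Hazrat's
graded classification conjecture \cite{Hazrat} for amplified graphs (see \cite{CH} for a survey of
the conjecture, and the preprint \cite{BD} for counterexamples among finite graphs). It reads as
follows.

\begin{theoremintro}[Eilers--Ruiz--Sims]\label{thm:main}
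For any field $\KK$ and any countable amplified graphs $E$ and $F$, these three conditions are
equivalent:
\begin{enumerate}
\item\label{it:graph} $E$ and $F$ are isomorphic;
\item\label{it:alg} $K_0^{\gr}(L_\KK(E))$ and $K_0^{\gr}(L_\KK(F))$ are isomorphic as ordered
    $\ZZ[x,x^{-1}]$-modules;
\item\label{it:cstar} $K_0^\TT(C^*(E),\gamma)$ and $K_0^\TT(C^*(F),\gamma)$ are isomorphic as
    ordered $\ZZ[x,x^{-1}]$-modules.
\end{enumerate}
\end{theoremintro}

The only earlier proof that we know is the one in \cite{ERS}. It uses the description of order
ideals in \cite[Theorem~5.11]{AHLS} to pass to the lattice of hereditary sets of the skew-product
graph $E \times_1 \ZZ$, and rebuilds $E$ from this lattice, the shift, and a distinguished
hereditary set $H_0$. An isomorphism need not preserve $H_0$, and most of the argument goes into
correcting for this: $H_0$ is characterised up to translation when $E$ is connected, and the
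isomorphism is then adjusted one component at a time \cite[Lemma~2.3 and Corollary~2.4]{ERS}.

Two observations let us drop these steps. First, paths in $E \times_1 \ZZ$ with the same endpoints
have the same length, so adjacency in $E \times_1 \ZZ$ is the covering relation of the
reachability order. Every isomorphism of posets preserves this relation, so $E$ can be obtained as
a quotient, with no reference to $H_0$ or to connectedness. Second, the one-line
inequality~\eqref{eq:sandwich} locates this poset directly in the positive cone, so no ideal
theory is needed.

We retain from \cite{ERS} the use of the skew product, and the idea of recognising its vertices by
an irreducibility property. There the property is that of having a unique predecessor, following
\cite[Lemma~5.2]{ERSo}; the underlying principle is Birkhoff's \cite{Birkhoff}. Comparing positive
elements up to integer multiples is a classical device in the theory of ordered groups, which also
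studies groups ordered lexicographically over a poset (see \cite{CHH}). D'Andrea and Zegers show
that the $K_0$-group of an acyclic amplified graph with finitely many vertices is of this kind
\cite[Section~3]{DZ}, and for such graphs the analogue of our Proposition~\ref{prp:key}(2) follows
from their result.

Section~\ref{sec:reconstruction} reconstructs $E$ from an explicit ordered module $G_E$ and
deduces Theorem~\ref{thm:main}. Section~\ref{sec:K} identifies both $K$-groups with $G_E$. That
identification is a special case of known computations, but we prove it using only
finite-dimensional subalgebras. Thus, apart from basic properties of $K_0$ and of graph algebras,
we rely only on Julg's theorem and its counterpart for graded rings.

\section{Reconstruction of an amplified graph from its ordered module}\label{sec:reconstruction}

Graphs $E = (E^0,E^1,r,s)$ have countably many vertices and edges. An edge $e$ goes from $s(e)$ to
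$r(e)$, and $vE^1w$ denotes the set of edges from $v$ to $w$. Paths $e_1 \dots e_n$ satisfy
$r(e_i) = s(e_{i+1})$, and vertices count as paths of length zero.

The skew-product graph $E \times_1 \ZZ$ of \cite{KP} has vertex set $X_E := E^0 \times \ZZ$, and
an edge $(e,n)$ from $(s(e),n)$ to $(r(e),n+1)$ for each $e \in E^1$ and $n \in \ZZ$. For $a,b \in
X_E$ we write $a \to b$ if there is an edge from $a$ to $b$, and we say that $a$ \emph{reaches}
$b$ if there is a path from $a$ to $b$. We call $n$ the \emph{level} of $(v,n)$. Each edge raises
the level by one, so reachability is a partial order.

\begin{dfn}
Let $E$ be an amplified graph. Let $G_E$ be the free abelian group on $X_E$, made into a
$\ZZ[x,x^{-1}]$-module by $x \cdot (v,n) = (v,n+1)$. A \emph{block} with \emph{head} $a \in X_E$
is an element
\[
a - (b_1 + \dots + b_k), \qquad\text{where $k \ge 0$ and $a \to b_i$ for each $i$;}
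\]
the $b_i$ need not be distinct. The cone $G_E^+$ consists of all finite sums of blocks, including
$0$, and $g \le h$ means that $h - g \in G_E^+$.
\end{dfn}

Every element of $X_E$ is a block. If $q = a - \sum_i b_i$ is a block, then $a - q = \sum_i b_i$
is positive, and $2q - a = a - 2\sum_i b_i$ is another block. Hence
\begin{equation}\label{eq:sandwich}
q \le a \le 2q \qquad\text{for every block $q$ with head $a$.}
\end{equation}

For $g,h \in G_E^+$, write $g \preceq h$ if $g \le mh$ for some integer $m \ge 1$. This is a
preorder, and we write $g \sim h$ if $g \preceq h \preceq g$. Call a nonzero $g \in G_E^+$
\emph{irreducible} if, whenever $g = g_1 + \dots + g_k$ with all $g_i \in G_E^+$, we have $g \sim
g_i$ for some $i$. The irreducible elements modulo $\sim$ form a poset $P_E$ under $\preceq$,
which is defined in terms of the ordered group $G_E$ alone.

\begin{prp}\label{prp:key}
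Let $E$ be a countable amplified graph.
\begin{enumerate}
\item Every element of $X_E$ is irreducible, and every irreducible element is equivalent to an
    element of $X_E$.
\item For $a,b \in X_E$, we have $b \preceq a$ if and only if $a$ reaches $b$.
\end{enumerate}
Consequently, sending a vertex to its class is an isomorphism of posets $(X_E,\preceq) \cong P_E$.
\end{prp}

\begin{proof}
(1) Suppose that $a \in X_E$ is a sum $g_1 + \dots + g_k$ of positive elements, and write each
$g_i$ as a sum of blocks. A block has a positive coefficient only at its head, so some block $q$
in some $g_i$ has head $a$. By~\eqref{eq:sandwich} we have $g_i \le a \le 2q \le 2g_i$, and so $a
\sim g_i$. On the other hand, an irreducible element is a sum of blocks, so it is equivalent to
one of them, and hence by~\eqref{eq:sandwich} to the head of that block.

(2) If $a \to b$, then $a - b$ is a block. So $b \le a$ whenever $a$ reaches $b$. Conversely,
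suppose that $b \preceq a$ and $b \ne a$, and write $ma - b = q_1 + \dots + q_k$, where $q_i$ is a
block with head $a_i$. The coefficient of $b$ is negative, so $a_i \to b$ for some $i$. Among
those $a_i$ that reach $b$, let $c$ be one of least level. No $a_j$ satisfies $a_j \to c$, since
it would reach $b$ from a smaller level. So $c$ is subtracted in none of the $q_j$, and therefore
has a positive coefficient in $ma - b$. Thus $c = a$, and $a$ reaches $b$.

The map $X_E \to P_E$ is well defined and surjective by~(1), and is an order embedding by~(2).
\end{proof}

Recall that $a$ \emph{covers} $b$ in a poset if $b$ is strictly below $a$ and nothing lies
strictly between them. The Hasse diagram of the poset is the graph of this relation.

\begin{cor}\label{cor:reconstruct}
Let $E$ and $F$ be countable amplified graphs. If $G_E$ and $G_F$ are isomorphic as ordered
$\ZZ[x,x^{-1}]$-modules, then $E \cong F$.
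\end{cor}

\begin{proof}
An isomorphism $\phi \colon G_E \to G_F$ induces an isomorphism $P_E \cong P_F$. So
Proposition~\ref{prp:key} gives an isomorphism of posets $\theta \colon X_E \to X_F$, where
$\theta(a)$ is the unique vertex equivalent to $\phi(a)$. Since $\phi(xa) = x\phi(a) \sim
x\theta(a)$, the map $\theta$ commutes with $x$. It therefore induces a bijection of orbits: there
is a bijection $\pi \colon E^0 \to F^0$ with $\theta(\{v\} \times \ZZ) = \{\pi(v)\} \times \ZZ$.

If $a$ covers $b$ in $X_E$, then a path from $a$ to $b$ has no intermediate vertex, so $a \to b$.
If $a \to b$, then their levels are consecutive, so $a$ covers $b$. Hence
\[
vE^1w \ne \emptyset \iff
\text{some element of $\{v\} \times \ZZ$ covers some element of $\{w\} \times \ZZ$,}
\]
and likewise for $F$. As $\theta$ and $\theta^{-1}$ preserve covering, the sets $vE^1w$ and
$\pi(v)F^1\pi(w)$ are either both empty or both nonempty. In the latter case both are countably
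infinite. Choosing bijections between them extends $\pi$ to an isomorphism $E \cong F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prp:K} below, each of (\ref{it:alg}) and~(\ref{it:cstar}) says that $G_E \cong
G_F$ as ordered $\ZZ[x,x^{-1}]$-modules. This is immediate from~(\ref{it:graph}), and
implies~(\ref{it:graph}) by Corollary~\ref{cor:reconstruct}.
\end{proof}

\section{Graded and equivariant \texorpdfstring{$K$}{K}-theory give the same ordered module}
\label{sec:K}

The result of this section is not new. It can be obtained from the computations for arbitrary
graphs in \cite[Proposition~5.7]{AHLS} and, after passing to the skew product,
\cite[Theorem~2.2]{Tomforde}. For amplified graphs the usual matrix-unit argument treats both
algebras at once.

Let $A$ be $L_\KK(E)$ or $C^*(E)$. In both cases we denote the generators by $p_v$, $s_e$ and
$s_e^*$; they have degrees $0$, $1$ and $-1$. The $p_v$ are nonzero mutually orthogonal
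idempotents, and
\begin{equation}\label{eq:relations}
s_e = p_{s(e)} s_e p_{r(e)}, \qquad s_e^* = p_{r(e)} s_e^* p_{s(e)}, \qquad
s_e^* s_f = \delta_{e,f}\, p_{r(e)}.
\end{equation}
Let $B$ be, respectively, the smash product $L_\KK(E) \# \ZZ$ or the crossed product $C^*(E)
\rtimes_\gamma \TT$. It is the span, or closed span, of elements $t\chi_n$, with $t \in A$
homogeneous and $n \in \ZZ$. These are nonzero when $t$ is, and satisfy
\begin{equation}\label{eq:product}
(t\chi_m)(u\chi_n) = \delta_{m + \deg u,\, n}\, tu\chi_n.
\end{equation}
In the smash product, $\chi_n$ is the symbol $p_{-n}$ of \cite[Definition~2.1]{AHLS}. In the
crossed product, $t\chi_n$ is the function $z \mapsto z^n t$. Let $\sigma$ be the automorphism
$t\chi_n \mapsto t\chi_{n+1}$ of $B$; in the second case it generates the dual action.

We use two general facts.
\begin{itemize}
\item For a $\ZZ$-graded ring $A$ with graded local units, the category of graded unital
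    $A$-modules is isomorphic to that of unital $A \# \ZZ$-modules, and shifting degrees
    corresponds to twisting by powers of $\sigma$ \cite[Proposition~2.5]{AHLS}. Restricting to
    finitely generated projective modules gives an order isomorphism $K_0^{\gr}(A) \cong K_0(A \#
    \ZZ)$.
\item For a $C^*$-algebra $A$ with a circle action, Julg's theorem gives a natural isomorphism
    $K_0^\TT(A) \cong K_0(A \rtimes \TT)$, under which the characters of $\TT$ act by the dual
    action. For unital $A$ it matches the classes of equivariant finitely generated projective
    modules with the classes of projections, so it is an order isomorphism; see \cite{Julg} and
    \cite[Sections 2.6 and~2.7]{Phillips}.
\end{itemize}
Julg's map is an order isomorphism for nonunital $C^*(E)$ too. Indeed, the finite sums $p$ of
distinct vertex projections form an approximate identity of invariant projections. So by
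continuity each of the two cones is the union of the images of the corresponding cones for the
unital algebras $pC^*(E)p$, and naturality applies (compare \cite[Theorem~3.1]{ERS}).

Thus each invariant in Theorem~\ref{thm:main} is the ordered group $K_0(B)$, with $x$ acting as
$\sigma_*$ or $\sigma_*^{-1}$ according to convention. Replacing $x$ by $x^{-1}$ throughout does
not change which maps are module isomorphisms, so we take $x$ to act as $\sigma_*$.

\begin{prp}\label{prp:K}
Let $E$ be a countable amplified graph and $\KK$ a field. Then $K_0^{\gr}(L_\KK(E))$ and
$K_0^\TT(C^*(E),\gamma)$ are both isomorphic to $G_E$ as ordered $\ZZ[x,x^{-1}]$-modules.
\end{prp}

\begin{proof}
By~\eqref{eq:product}, the elements
\[
p_{(v,n)} := p_v\chi_n, \qquad s_{(e,n)} := s_e\chi_{n+1}, \qquad s^*_{(e,n)} := s_e^*\chi_n
\]
generate $B$ and satisfy~\eqref{eq:relations} for the graph $E \times_1 \ZZ$, and the $p_a$ are
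nonzero orthogonal idempotents. Define $s_\mu$ and $s_\mu^*$ for paths $\mu$ as usual, with $s_a =
s_a^* = p_a$ for vertices $a$.

Fix a finite subgraph $H$ of $E \times_1 \ZZ$, and let $B_H$ be the subalgebra generated by the
$p_a$, $s_e$ and $s_e^*$ with $a \in H^0$ and $e \in H^1$. For $a \in H^0$, let $aH^1$ be the set
of edges of $H$ with source $a$, and consider the idempotent
\[
Q_a := p_a - \sum_{e \in aH^1} s_e s_e^*.
\]
It is nonzero: either $aH^1$ is empty, or, since $E$ is amplified, $a$ emits an edge $f \notin
H^1$, and then $s_f^* Q_a s_f = p_{r(f)}$. We have $Q_a s_e = 0 = s_e^* Q_a$ for $e \in H^1$, so
$Q_{r(\nu)} s_\nu^* s_\mu Q_{r(\mu)} = \delta_{\mu,\nu} Q_{r(\mu)}$ for all paths $\mu,\nu$ in
$H$. Hence the elements $s_\mu Q_a s_\nu^*$, with $\mu$ and $\nu$ paths in $H$ ending at $a$, form
mutually orthogonal systems of nonzero matrix units, one for each $a \in H^0$. To see that they
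span $B_H$, iterate the identity
\[
s_\mu s_\nu^* = s_\mu Q_a s_\nu^* + \sum_{e \in aH^1} s_{\mu e} s_{\nu e}^*;
\]
the process stops because $H$ has only finitely many paths.

So $B_H$ is a finite direct sum of full matrix algebras, and the classes
\begin{equation}\label{eq:Q}
[Q_a] = [p_a] - \sum_{e \in aH^1} [p_{r(e)}], \qquad a \in H^0,
\end{equation}
form a basis of $K_0(B_H)$ and generate its positive cone. The equations~\eqref{eq:Q} are
unitriangular with respect to level, so the $[p_a]$ with $a \in H^0$ also form a basis.

The algebra $B$ is the directed union of the $B_H$, or its closure. By continuity of ordered
$K_0$, the map $a \mapsto [p_a]$ is a group isomorphism $G_E \to K_0(B)$, and the cone of $K_0(B)$
is generated by the classes~\eqref{eq:Q} as $H$ varies. Because $E$ is amplified, these classes
are exactly the images of the blocks. Finally, $\sigma(p_{(v,n)}) = p_{(v,n+1)}$, so the
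isomorphism commutes with $x$.
\end{proof}

\end{document}
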